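\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{parskip}
\usepackage{algorithm}
\usepackage[noend]{algpseudocode}
\usepackage{tcolorbox}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}{Definition}[section]
\newtcolorbox{graybox}{colback=gray!15,boxrule=0pt,sharp corners}

\newcommand{\ground}{\mathcal{V}}
\newcommand{\OPT}{\mathit{OPT}}
\newcommand{\Ex}[1]{\mathbb{E}\left[#1\right]}
\DeclareMathOperator{\spn}{span}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\poly}{poly}

\title{\Large A Short Proof for Dynamic Matroid Submodular Maximization}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider the maximization of a monotone submodular function over a set that
changes by insertions and deletions. Banihashem, Biabani, Goudarzi, Hajiaghayi,
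Jabbarzade, and Monemizadeh (SODA'24) showed that under a matroid constraint of
rank $k$, a $(4+\epsilon)$-approximation can be maintained with
$O(k\log(k)\log^3(k/\epsilon))$ expected oracle queries for each update. Under a
cardinality constraint $k$, they obtained a $(2+\epsilon)$-approximation with
$O(k\epsilon^{-1}\log^2 k)$ expected queries.

We give a short, self-contained proof of both results, and the matroid bound
improves to $O(k\log^3(k/\epsilon))$ along the way. The proof rests on two
observations. First, if one random order of the elements is kept across updates,
then insertions and deletions are the same operation, and a single averaging
argument bounds its cost. Second, if the classical swapping rule is written in
terms of spans, then its monotonicity is immediate, and the accepted elements with
weights in any range $(t,2t]$ form an independent set. This last fact bounds both
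the number and the total weight of the accepted elements.
\end{abstract}

\section{Introduction}

\emph{Submodular} functions describe diminishing returns, as found in data
summarization~\cite{BMKK14} and in the spread of influence in
networks~\cite{KKT03}. A function $f:2^{\ground}\to\mathbb{R}_{\ge0}$ is submodular
if $f(A\cup\{e\})-f(A)\ge f(B\cup\{e\})-f(B)$ whenever $A\subseteq B$ and
$e\notin B$. It is \emph{monotone} if it never decreases when elements are added.
We want a set of largest value among those with at most $k$ elements (a
\emph{cardinality constraint}) or, more generally, among the independent sets of a
matroid of rank $k$ (a \emph{matroid constraint}). Offline, the greedy algorithm
has approximation ratio $\frac{e}{e-1}$ for the first problem~\cite{NWF78} and $2$
for the second~\cite{FNW78}.

In the \emph{fully dynamic model}, the available elements come and go, and a good
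solution is required after every change. Chen and Peng~\cite{CP22} asked whether a
constant ratio is possible for matroids with $\poly(k)$ queries per update.
Banihashem et al.~\cite{BBGHJM24} showed that it is. The purpose of this paper is
to give a much simpler proof of their main theorem, in the following form.

\begin{graybox}
\begin{theorem}[Main Theorem]\label{thm:main}
Let $f$ be a monotone submodular function given by an oracle, and let
$0<\epsilon\le1$. There are randomized algorithms with the following guarantees on
every sequence of insertions and deletions chosen by an oblivious adversary.
\begin{itemize}
\item Under a matroid constraint of rank $k$, a $(4+\epsilon)$-approximate
solution is maintained with worst-case expected query complexity
$O(k\log^3(k/\epsilon))$.
\item Under a cardinality constraint $k$, a $(2+\epsilon)$-approximate solution is
maintained with worst-case expected query complexity $O(k\epsilon^{-1}\log^2k)$.
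\end{itemize}
The approximation guarantees hold at all times and for all outcomes of the random
choices.
\end{theorem}
\end{graybox}

The second bound is the one in~\cite{BBGHJM24}, and the first is smaller than
theirs by a factor of $\log k$. The proof uses only textbook facts about matroids
and submodular functions, all of which are listed next.

\subsection{Preliminaries}

\paragraph{Notations.}
We write $A+e$ for $A\cup\{e\}$ and $A-e$ for $A\setminus\{e\}$. A sequence of
distinct elements is treated as a set when convenient. We assume $k\ge1$, and
inside $O(\cdot)$ we read $\log x$ as $\max\{1,\log_2x\}$.

\paragraph{Submodular function.}
As in~\cite{BBGHJM24}, $f(\emptyset)=0$. We put $f(e)=f(\{e\})$ and
$f(e\mid A)=f(A+e)-f(A)$. The gain $f(e\mid A)$ does not increase as $A$ grows,
and it is zero for $e\in A$. For all sets $A$ and $O$, monotonicity and
submodularity give
\begin{equation}\label{eq:submod}
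f(O)\le f(A\cup O)\le f(A)+\sum_{o\in O}f(o\mid A).
\end{equation}

\paragraph{Access model.}
One \emph{query} either returns $f(A)$ or tells whether $A$ is independent, for a
set $A$ of our choice. Following~\cite{BBGHJM24}, the cost of an algorithm is its
total number of queries of both kinds.

\paragraph{Matroid.}
A \emph{basis} of a set $X$ is a maximal independent subset of $X$. All bases of
$X$ have the same size $\rank(X)\le k$, and
$\spn(X)=\{e:\rank(X+e)=\rank(X)\}$. We use three standard facts~\cite{Oxley}.
\begin{itemize}
\item[(M1)] If $X\subseteq Y$, then $\spn(X)\subseteq\spn(Y)$. If $I$ is a basis
of $X$, then $\spn(I\cup Y)=\spn(X\cup Y)$ for all $Y$.
\item[(M2)] For independent $I$ and $e\notin I$, the set $I+e$ is independent if
and only if $e\notin\spn(I)$. An independent subset of $\spn(X)$ has at most
$\rank(X)$ elements.
\item[(M3)] The \emph{greedy basis} of a list consists of the elements that are
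not in the span of their predecessors. It meets every prefix of the list in a
basis of that prefix.
\end{itemize}

\paragraph{Dynamic model.}
The set $V\subseteq\ground$ of available elements starts empty, and each update
inserts or deletes one element. The adversary is \emph{oblivious}: the updates are
fixed before the algorithm makes any random choice. Let $\OPT$ be the largest value
of a feasible subset of the current $V$. A feasible $S\subseteq V$ is
\emph{$\alpha$-approximate} if $\alpha f(S)\ge\OPT$. A \emph{worst-case expected}
bound is one that holds for the expected number of queries of each individual
update.

\subsection{Our contribution and overview of techniques}

The algorithm has three building blocks. It follows the outline
of~\cite{BBGHJM24}, from which we take the levels and both binary searches. The
simplifications are in the first two blocks.

\paragraph{First building block: A rule without swaps.}
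We scan the elements and accept one of gain $g$ if $g$ is above a threshold and the
element is not spanned by the accepted elements of weight more than $g/2$. This is
a rewriting of the swapping rule of Chakrabarti and Kale~\cite{CK15}, in the
variant used in~\cite{BBGHJM24,DFLNZ23}. Since gains shrink and spans grow, a
rejected element stays rejected. Moreover, the accepted elements with weights in
$(t,2t]$ are independent. Summing over $O(\log(k/\epsilon))$ values of $t$ bounds
the number $T$ of accepted elements, and integrating over $t$ yields the ratio $4$.
These observations replace three separate arguments in~\cite{BBGHJM24}: a case
analysis with circuit elimination, a decomposition of the swaps into paths, and an
inductive charging scheme that ends with Hall's theorem.

\paragraph{Second building block: One random order.}
The algorithm of~\cite{BBGHJM24} draws fresh randomness whenever it rebuilds. Its
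analysis must therefore show that each level is still conditionally uniform, with
separate proofs for rebuilding, insertion, and deletion. We keep one uniformly
random order and always store the result of scanning it. An update changes this
order at a uniformly random position, and we resume the scan there, visiting only
the elements that could still be accepted. If there are $N$ of them among $n$
elements, then the next element is accepted with probability at least $N/n$. At
most $T$ elements are accepted in all, so $N$ is at most $T$ on average. This is
the whole probabilistic analysis.

\paragraph{Third building block: Guessing the threshold.}
The right threshold depends on $\OPT$. We use the standard device of running one
instance for each threshold in a geometric grid~\cite{BMKK14,LMNTZ20}.

\subsection{Related work}

Table~\ref{tab:results} lists the fully dynamic results closest to ours.

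\begin{table}[ht]
\centering
\begin{tabular}{|c|c|c|c|c|}
\hline
problem & approx. & expected queries & type & ref.\\
\hline
matroid & $4+\epsilon$ & $k^2\poly(\log n,1/\epsilon)$ & amortized & \cite{DFLNZ23}\\
 & & $\poly(\log n,1/\epsilon)$ & amortized & \cite{BGHJM26}\\
 & & $O(k\log(k)\log^3(k/\epsilon))$ & worst-case & \cite{BBGHJM24}\\
 & & $O(k\log^3(k/\epsilon))$ & worst-case & this paper\\
\hline
cardinality & $2+\epsilon$ & $k^2\poly(\log n,1/\epsilon)$ & amortized & \cite{Mon20}\\
 & & $\poly(\log n,1/\epsilon)$ & amortized & \cite{LMNTZ20,BBGHJM23}\\
 & & $O(k\epsilon^{-1}\log^2k)$ & worst-case & \cite{BBGHJM24}, this paper\\
\hline
\end{tabular}
\caption{Fully dynamic algorithms. Here $n$ is the size of the ground set or of the
update sequence.}
\label{tab:results}
\end{table}

\paragraph{Known dynamic algorithms.}
The first algorithms for the cardinality constraint are due to Lattanzi et
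al.~\cite{LMNTZ20} and Monemizadeh~\cite{Mon20}; see also~\cite{BBGHJM23}. Chen and
Peng~\cite{CP22} proved that a ratio below $2$ forces a polynomial dependence on
$n$. For matroids, D\"utting et al.~\cite{DFLNZ23} obtained the ratio $4+\epsilon$
concurrently with~\cite{BBGHJM24}. Recently, Banihashem et al.~\cite{BGHJM26}
removed the polynomial dependence on $k$ by means of buckets, buffers, and the
estimation of sample sizes. Their bound is amortized and depends on $n$, and their
ratio holds in expectation, so their result and Theorem~\ref{thm:main} are
incomparable. The only earlier proof we know of the bounds in~\cite{BBGHJM24} is
the one given there.

\paragraph{Known streaming algorithms.}
Our cardinality rule is the threshold rule of Badanidiyuru et al.~\cite{BMKK14}.
For matroids, the inequalities that combine to give the ratio $4$ go back
to~\cite{Bad11,CK15}; what changes here is how they are proved. Testing an element
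against the span of the heavier stored elements also appears in the work of Garg,
Jordan, and Svensson~\cite{GJS21}, and writing the weight of a greedy basis as an
integral of ranks is classical. The binary search for the element that leaves the
basis is in both~\cite{BBGHJM24} and~\cite{DFLNZ23}.

\paragraph{Known uses of random orders.}
Maintaining the greedy solution of a fixed random order is a well-known approach to
dynamic maximal independent sets~\cite{CHK16,BDHSS19,CZ19}. Our index $z(e)$ plays
the role of the \emph{eliminator} in~\cite{BDHSS19}. Lemma~\ref{lem:sampling} is a
sequential analogue of the sampling lemmas of Clarkson~\cite{Cla95} and of
G\"artner and Welzl~\cite{GW01}.

\section{Dynamic algorithm for the matroid constraint}\label{sec:algorithm}

Let $K=10k/\epsilon$. We first describe one \emph{instance} of the algorithm. It
has a threshold $\tau>0$ and holds the set
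\[
U=\{e\in V:\ \tau\le f(e)\le K\tau\}.
\]

\paragraph{Eligible elements.}
In a sequence $A=(a_1,a_2,\dots)$ of distinct elements, the \emph{weight} of $a_i$
is $w(a_i)=f(a_i\mid\{a_1,\dots,a_{i-1}\})$. Appending to $A$ does not change the
earlier weights. For $X\subseteq A$, let $w(X)$ be the total weight of $X$ and let
$X^{>t}=\{a\in X:w(a)>t\}$.

\begin{graybox}
\begin{definition}[Eligible elements]\label{def:eligible}
An element $e$ with gain $g=f(e\mid A)$ is \emph{eligible} for $A$ if
\[
g\ge\tau\qquad\text{and}\qquad e\notin\spn\bigl(A^{>g/2}\bigr).
\]
\end{definition}
\end{graybox}

Sort $A$ by decreasing weight, breaking ties by position in $A$, and let $B(A)$ be
the greedy basis of the sorted list. Each $A^{>t}$ is a prefix of this list, so by
(M3),
\begin{equation}\label{eq:basis}
B(A)^{>t}\text{ is a basis of }A^{>t}\text{ for every }t.
\end{equation}

\paragraph{Levels.}
To \emph{scan} an order $\pi$ of $U$, start with the empty sequence and go through
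$\pi$, appending (\emph{accepting}) each element that is eligible for the current
sequence. The successive sequences $A_0,A_1,\dots,A_m$, where $|A_i|=i$, are the
\emph{levels}. For $e\in U$, let $z(e)$ be the least $i$ such that $e$ is not
eligible for $A_i$; it exists by Lemma~\ref{lem:monotone} below.

The instance stores an order $\pi$, its levels with their weights and bases
$B(A_i)$, and the indices $z(e)$. Its solution is the independent set $B(A_m)$.
Algorithm~\ref{alg:update} handles both kinds of update.

\begin{algorithm}[ht]
\caption{\textsc{Update}$(v)$, for an element $v$ that enters or leaves $U$}
\label{alg:update}
\begin{algorithmic}[1]
\State \textbf{if} $v$ enters \textbf{then} insert $v$ into $\pi$ at a uniformly
random position
\State $j\gets$ the number of elements of $A_m$ that come before $v$ in $\pi$
\State $R\gets\{e\in U-v: z(e)>j\}$
\State \textbf{if} $v$ enters \textbf{then} $R\gets R+v$ \textbf{else} remove $v$
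from $\pi$
\State Discard the levels after $A_j$ and set $m\gets j$
\For{$e\in R$ in the order $\pi$}\label{line:scan}
  \If{$e$ is eligible for $A_m$}
    \State Let $A_{m+1}$ be $A_m$ followed by $e$, compute $B(A_{m+1})$, and set
    $m\gets m+1$
  \EndIf
\EndFor
\For{$e\in R$}\label{line:search}
  \State Find $z(e)$ by binary search over the levels $A_0,\dots,A_m$
\EndFor
\end{algorithmic}
\end{algorithm}

\paragraph{Choosing the threshold.}
There is an instance for each $\tau\in\{2^i:i\in\mathbb{Z}\}$, and only the
nonempty ones are stored. We query $f(v)$ when $v$ is inserted and remember it. An
update of $v$ is passed to the instances with $\tau\le f(v)\le K\tau$, of which
there are at most $1+\log_2K$. Each of them then spends one query on the value of
its new solution. We report the most valuable solution among all instances, or
$\emptyset$ if all are empty.

\section{Analysis of the dynamic algorithm for the matroid constraint}

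The analysis has four steps.

\paragraph{Step 1: Properties of the rule.}
We establish the following, with $T=k(1+\lceil\log_2K\rceil)$.

\begin{graybox}
\begin{itemize}
\item[(P1)] No element of $A$ is eligible for $A$, and an element that is not
eligible for $A$ is not eligible for any extension of $A$.
\item[(P2)] A scan of any order of elements with $\tau\le f(e)\le K\tau$ accepts at
most $T$ of them.
\item[(P3)] Testing an element against a stored level takes $O(1)$ queries, and
creating the next level takes $O(\log T)$ queries.
\end{itemize}
\end{graybox}

\paragraph{Step 2: Invariants.}
We show that two statements hold after every update.

\begin{graybox}
\textbf{Level invariant.} The stored data are those obtained by scanning $\pi$.\\
\textbf{Order invariant.} The order $\pi$ is uniformly distributed over the orders
of $U$.
\end{graybox}

\paragraph{Steps 3 and 4: Query complexity and approximation.}
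The order invariant gives the query bound, and the level invariant gives the
approximation ratio.

\subsection{Monotonicity, number of levels, and cost of a test}

\begin{lemma}\label{lem:monotone}
Property (P1) holds. In particular, once a scan has passed an element, that element
is not eligible for the current level or any later one.
\end{lemma}

\begin{proof}
Elements of $A$ have gain $0<\tau$. When $A$ is extended, the gain $g$ of a given
element can only fall, so $A^{>g/2}$ and its span can only grow. Thus a condition
of Definition~\ref{def:eligible} that fails keeps failing. Finally, an element that
the scan has just passed either was not eligible or now belongs to the current
level.
\end{proof}

\begin{lemma}\label{lem:layer}
Let $A$ be a level. For every $t>0$, the set $L_t=\{a\in A:t<w(a)\le2t\}$ is
independent. Consequently, (P2) holds.
\end{lemma}

\begin{proof}
When $a\in L_t$ was accepted, it was outside the span of the earlier accepted
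elements of weight more than $w(a)/2$. Since $w(a)/2\le t$, these include all
earlier members of $L_t$. So $L_t$ is independent, by (M1), (M2), and induction.

Every weight satisfies $\tau\le w(a)\le f(a)\le K\tau$. Hence $A$ is covered by the
sets $L_t$ with $t=2^{i-1}\tau$ for $0\le i\le\lceil\log_2K\rceil$, and each of
them has at most $k$ elements.
\end{proof}

\begin{lemma}\label{lem:cost}
Property (P3) holds.
\end{lemma}

\begin{proof}
Let $A$ be a stored level and $B=B(A)$. Two queries give $g=f(e\mid A)$. If
$g\ge\tau$, then $e\notin A$, and by \eqref{eq:basis}, (M1), and (M2), the element
$e$ is eligible exactly when $B^{>g/2}+e$ is independent. This takes one more
query.

Now append $e$, with weight $g$. The elements of $A\setminus B$ are still spanned
by their predecessors in the sorted list, and by (M1) and (M3), dropping them
changes the span of no prefix. So the new basis is the greedy basis of the sorted
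list $B+e$. As $\rank(B+e)\ge|B|$, it omits at most one element, namely the last
element of the shortest dependent prefix, if there is such a prefix. Binary search
finds it with $O(\log k)$ queries, and $k\le T$.
\end{proof}

\subsection{Correctness of the invariants after an update}\label{sec:invariants}

Both invariants hold for an empty instance. Consider a call \textsc{Update}$(v)$,
and let $P$ be the part of $\pi$ that comes before $v$. It is a common prefix of
the old and the new order.

\begin{lemma}\label{lem:invariants}
\textsc{Update}$(v)$ preserves both invariants. Moreover, $R-v$ is the set of
elements of $U-v$ that are eligible for the level reached by scanning $P$.
\end{lemma}

\begin{proof}
A uniformly random order remains uniform when a fixed element is removed, or when a
new one is inserted at a uniformly random position. Since the adversary is
oblivious, this proves the order invariant.

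The scans of the old and the new order agree on $P$, where they create the levels
$A_0,\dots,A_j$. By (P1), an element $e\in U-v$ is eligible for $A_j$ if and only
if its old index satisfies $z(e)>j$, that is, $e\in R$. This proves the second
claim. It also shows that $R$ is disjoint from $P$, because no element of $P$ is
eligible for $A_j$.

By (P1) again, an element of $U-v$ outside $R$ is eligible for no extension of
$A_j$. So the scan of the new order accepts no such element after $P$, and the loop
in Line~\ref{line:scan}, which skips them, creates the correct levels. These
elements also keep their indices, which are at most $j$ and so depend only on
$A_0,\dots,A_j$. For $e\in R$, the levels for which $e$ is eligible form an initial
segment that excludes $A_m$, so the binary search finds $z(e)$.
\end{proof}

\subsection{Application of the order invariant: Query complexity}\label{sec:queries}

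\begin{lemma}\label{lem:sampling}
Scan a uniformly random order of a fixed set $W$ of $n$ elements with
$\tau\le f(e)\le K\tau$. For $0\le p\le n$, let $N_p$ be the number of elements of
$W$ that are eligible for the level reached after the first $p$ elements. Then
\[
\frac1{n+1}\sum_{p=0}^{n}\Ex{N_p}\le T.
\]
\end{lemma}

\begin{proof}
By (P1), the $N_p$ eligible elements are among the $n-p$ not yet scanned. In
particular $N_n=0$. For $p<n$, given the first $p$ elements, the next one is
uniform among the remaining $n-p$. It is therefore accepted with probability
$\Ex{N_p}/(n-p)\ge\Ex{N_p}/(n+1)$. The sum of these probabilities is the expected
number of accepted elements, which is at most $T$ by (P2).
\end{proof}

\begin{lemma}\label{lem:update}
Each call to \textsc{Update} makes $O(T\log T)$ queries in expectation.
\end{lemma}

\begin{proof}
Each element of $R$ accounts for one test, at most one new level, and one binary
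search over at most $T+1$ levels. No other step makes queries, so by (P3) the call
makes $O(|R|\log T)$ of them.

Let $W=U-v$, and consider the order that contains $v$: the new one for an
insertion, the old one for a deletion. It is a uniformly random order of $W+v$.
Such orders correspond bijectively to pairs consisting of an order of $W$ and a
position $p=|P|\in\{0,\dots,|W|\}$, so the order of $W$ and $p$ are independent and
uniform. By Lemma~\ref{lem:invariants} we have $|R-v|=N_p$, and
Lemma~\ref{lem:sampling} gives $\Ex{|R|}\le T+1$.
\end{proof}

An update reaches $O(\log(k/\epsilon))$ instances. Since
$T=O(k\log(k/\epsilon))$ and $\log T=O(\log(k/\epsilon))$, we obtain the following.

\begin{theorem}\label{thm:queries}
Each insertion or deletion takes $O(k\log^3(k/\epsilon))$ queries in expectation,
over all instances together.
\end{theorem}

\subsection{Application of the level invariant: Approximation guarantee}

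\begin{theorem}\label{thm:approx}
After every update, the reported set is $(4+\epsilon)$-approximate.
\end{theorem}

The theorem follows from one inequality.

\begin{lemma}\label{lem:four}
Let $A$ be a level, let $B=B(A)$, and let $O$ be an independent set with no element
eligible for $A$. Then $f(O)\le4f(B)+k\tau$.
\end{lemma}

\begin{proof}
Let $r(t)=\rank(A^{>t})$. By \eqref{eq:basis} we have $r(t)=|B^{>t}|$, and so
$\int_0^\infty r(t)\,dt=w(B)$.

By Lemma~\ref{lem:layer}, $L_t$ is an independent subset of $A^{>t}$, so
$|L_t|\le r(t)$. An element $a\in A$ lies in $L_t$ exactly for
$t\in[w(a)/2,w(a))$, an interval of length $w(a)/2$. Since the weights telescope,
\begin{equation}\label{eq:accepted}
f(A)=w(A)=2\int_0^\infty|L_t|\,dt\le2w(B).
\end{equation}

Let $O'=\{o\in O:f(o\mid A)\ge\tau\}$ and $O_t=\{o\in O':f(o\mid A)>2t\}$. An
element $o\in O_t$ with gain $g$ is not eligible although $g\ge\tau$, so
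$o\in\spn(A^{>g/2})\subseteq\spn(A^{>t})$. As $O_t$ is independent, (M2) gives
$|O_t|\le r(t)$. Hence
\begin{equation}\label{eq:rejected}
\sum_{o\in O'}f(o\mid A)=2\int_0^\infty|O_t|\,dt\le2w(B).
\end{equation}

The at most $k$ elements of $O\setminus O'$ have gains below $\tau$, so
\eqref{eq:submod}, \eqref{eq:accepted}, and \eqref{eq:rejected} yield
$f(O)\le4w(B)+k\tau$. Finally, build $B$ by adding its elements in the order of
$A$. By submodularity each one gains at least its weight, so $w(B)\le f(B)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:approx}]
We may assume $\OPT>0$. Let $O$ be an optimal set, and take the instance with the
largest threshold $\tau\le\epsilon\,\OPT/(5k)$. Then $\OPT<K\tau$, so every
$o\in O$ either belongs to $U$ or has $f(o)<\tau$. In neither case is $o$ eligible
for the last level $A_m$: in the first by Lemma~\ref{lem:monotone} and the level
invariant, and in the second because $f(o\mid A_m)\le f(o)$. By
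Lemma~\ref{lem:four},
\[
\OPT\le4f(B(A_m))+\tfrac{\epsilon}{5}\OPT.
\]
For $\epsilon\le1$ we have $4/(1-\epsilon/5)\le4+\epsilon$, and the reported set is
at least as valuable as $B(A_m)$.
\end{proof}

Theorems~\ref{thm:queries} and~\ref{thm:approx} prove the first part of
Theorem~\ref{thm:main}.

\section{Dynamic algorithm for the cardinality constraint}

We use the algorithm of Section~\ref{sec:algorithm} with three changes.
\begin{itemize}
\item An element $e$ is eligible for $A$ if $f(e\mid A)\ge\tau$ and $|A|<k$.
\item No bases are computed, and the solution of an instance is its last level
$A_m$.
\item The thresholds are the integer powers of $1+\epsilon/2$, and
$K=(2+\epsilon)k$.
\end{itemize}

\begin{proof}[Proof of the second part of Theorem~\ref{thm:main}]
Property (P1) holds because gains only fall and $|A|$ only grows. Property (P2)
holds with $T=k$. Property (P3) holds because a test takes two queries and a new
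level takes none. Lemmas~\ref{lem:invariants}, \ref{lem:sampling},
and~\ref{lem:update} use nothing else about the rule, so an instance processes an
update with $O(k\log k)$ expected queries. An update reaches at most
$1+\log_{1+\epsilon/2}K=O(\epsilon^{-1}\log k)$ instances, which gives the stated
bound.

For the ratio, assume $\OPT>0$, let $O$ be an optimal set, and take the instance
with the largest threshold $\tau\le\OPT/(2k)$. Then $\OPT<K\tau$, so, as in the
proof of Theorem~\ref{thm:approx}, no element of $O$ is eligible for $A_m$. If
$|A_m|=k$, then
\[
f(A_m)\ge k\tau=\frac{K\tau}{2+\epsilon}>\frac{\OPT}{2+\epsilon}.
\]
Otherwise $f(o\mid A_m)<\tau$ for all $o\in O$, and \eqref{eq:submod} gives
$f(A_m)\ge\OPT-k\tau\ge\OPT/2$.
\end{proof}

\end{document}
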